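\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\bigO}{O}
\DeclareMathOperator{\smallo}{o}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{step}{Step}

\begin{document}

\title[Concentration along closed geodesics]{Sign-changing solutions concentrating along closed geodesics for second-order critical elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


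\begin{abstract}
Given a closed Riemannian manifold $(M,g)$ of dimension $n\ge5$, we study the critical equation $\Delta_gu+hu=|u|^{2^*-2}u$. We construct sequences of solutions with unbounded energy which concentrate along closed geodesics of the conformal metric $|h-c_n\Scal_g|\,g$, where $c_n:=\frac{n-2}{4(n-1)}$. Neither symmetry nor conformal flatness is assumed. For smooth potentials $h<c_n\Scal_g$ such that $\Delta_g+h$ is invertible, this gives infinitely many sign-changing solutions: for all such $h$ if $M$ is not simply connected, and for an open and dense set of them otherwise. We also prove that, for every $(M,g)$, the potentials whose set of solutions is unbounded in $H^1(M)$ are dense in $C^1(M)$. Hence no potential is stable once the energy bound is dropped.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Throughout this article, $(M,g)$ is a smooth, closed, connected Riemannian manifold of dimension $n\ge5$. Our subject is the equation
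\begin{equation}\label{Eq}
\Delta_gu+hu=|u|^{2^*-2}u\quad\text{in }M,
\end{equation}
where $\Delta_g:=-\dv_g\nabla$, $h$ is a function on $M$ and $2^*:=\frac{2n}{n-2}$. Solutions may change sign. Their behavior is governed by the function
$$\varphi_h:=h-c_n\Scal_g,\qquad c_n:=\frac{n-2}{4(n-1)},$$
where $\Scal_g$ is the scalar curvature. We ask whether \eqref{Eq} has solutions of arbitrarily large energy, and what such solutions look like.

\smallskip
Much is known under an energy bound. Druet \cite{Dr1} proved that positive solutions which are bounded in $H^1(M)$ do not blow up if $\varphi_h$ has no zero and $n\ne6$. When $\varphi_h<0$, positive solutions are compact even without this bound (see Druet \cite{Dr2} and Hebey \cite{He}). Premoselli and V\'etois \cite{PV2} extended the first result to sign-changing solutions, and to perturbations of $h$ in $C^1(M)$, on locally conformally flat manifolds of dimension $n\ge7$. Premoselli and Robert \cite{PR} then explained the role of conformal flatness. In general, the necessary condition for blow-up contains a term which couples the Weyl tensor with the sign-changing bubble, and this term can compete with $\varphi_h$.

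\smallskip
Solutions of unbounded energy have been obtained in two ways. The first is through compactness. V\'etois \cite{V}, following Devillanova and Solimini \cite{DS}, found infinitely many solutions when $\varphi_h<0$, $n\ge7$ and $(M,g)$ is locally conformally flat. The Weyl term of \cite{PR} stands in the way of this approach on other manifolds. The second is through symmetries. We mention Ding \cite{Di}, del Pino, Musso, Pacard and Pistoia \cite{dPMPP} and Clapp and Fern\'andez \cite{CF} for sign-changing solutions. On the round sphere with $\varphi_h>0$, rings of bubbles were built by Chen, Wei and Yan \cite{CWY} and V\'etois and Wang \cite{VW}; see also Premoselli and V\'etois \cite{PV1}. For an arbitrary smooth potential with $\Delta_g+h$ coercive, the existence of one positive solution in dimensions $n\ge6$ is a recent theorem of Chen and Ma \cite{CM}.

\smallskip
Our approach uses neither compactness nor symmetries. We show that closed geodesics of the metric $|\varphi_h|g$ carry chains of bubbles of arbitrarily large energy.

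\subsection{A concentration result along closed geodesics}

Let $h\in C^\infty(M)$ and $s\in\{-1,1\}$. On the open set $\{s\varphi_h>0\}$, we consider the metric $|\varphi_h|g$. Closed geodesics are parametrized by $\R/\Z$ with constant speed. Such a geodesic is \emph{simple} if it is injective, and \emph{nondegenerate} if it has no nonzero periodic normal Jacobi field. We call a nonempty set $\cC$ of simple closed geodesics \emph{persistent} if it is invariant under shifts of the parameter and one of the following holds:
\begin{enumerate}
\item[(P1)] $\cC$ consists of the shifts of one nondegenerate geodesic.
\item[(P2)] $\cC$ is compact in $C^0(\R/\Z,M)$ and its elements have a common length $\ell$. Moreover, every piecewise smooth closed curve which is $C^0$-close enough to $\cC$ has length at least $\ell$, with equality only for reparametrizations of elements of $\cC$.
\end{enumerate}
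No nondegeneracy is required in (P2). We let
$$U(y):=\bigg(\frac{\sqrt{n(n-2)}}{1+|y|^2}\bigg)^{\frac{n-2}{2}},\qquad y\in\R^n,$$
be the standard bubble. Then $\int_{\R^n}U^{2^*}dy=K_n^{-n}$, where $K_n$ is the best Sobolev constant. Our main result is the following:

\begin{theorem}\label{Th1}
Let $n\ge5$, $s\in\{-1,1\}$ and $h\in C^\infty(M)$ be such that $\ker(\Delta_g+h)=\{0\}$. Let $\cC$ be a persistent set of simple closed geodesics of the metric $|\varphi_h|g$ in $\{s\varphi_h>0\}$. Then there exist $\gamma\in\cC$, an unbounded set of even integers $k$ and solutions $u_k\in C^2(M)$ to \eqref{Eq} such that, as $k\to\infty$,
\begin{equation}\label{Th1Eq}
\frac1k|u_k|^{2^*}dv_g\rightharpoonup K_n^{-n}\gamma_*(dt)\quad\text{and}\quad u_k\to0\text{ in }C^2_{\rm loc}\big(M\setminus\gamma(\R/\Z)\big).
\end{equation}
More precisely, there are points $\xi_{i,k}$ and numbers $\mu_{i,k}$ of order $k^{-\frac{n-2}{n-4}}$, $i\in\Z/k\Z$, such that, uniformly in $i$,
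$$d_g\big(\xi_{i,k},\gamma(i/k)\big)\to0\quad\text{and}\quad s^i\mu_{i,k}^{\frac{n-2}{2}}u_k\big(\exp_{\xi_{i,k}}(\mu_{i,k}\,\cdot)\big)\to U\text{ in }C^1_{\rm loc}(\R^n).$$
If $s=-1$, then $u_k$ changes sign. If $s=1$ and $\Delta_g+h$ is coercive, then $u_k>0$.
\end{theorem}

Here is the reason why the metric $|\varphi_h|g$ appears. In a chain of bubbles with scale $\mu$ and spacing $d$, the energy of each bubble exceeds its Euclidean value by about
$$s\big(C|\varphi_h|\mu^2-C'(\mu/d)^{n-2}\big),$$
provided consecutive bubbles have relative sign $s$. The critical value with respect to $\mu$ is a multiple of $(|\varphi_h|d^2)^{\frac{n-2}{n-4}}$. The sum of these quantities is a discrete version of a geodesic energy for $|\varphi_h|g$.

\subsection{Multiplicity without conformal flatness}

Let $\mathcal H$ be the set of all $h\in C^\infty(M)$ such that $\varphi_h$ has no zero and $\ker(\Delta_g+h)=\{0\}$. From Theorem~\ref{Th1}, we derive the following:

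\begin{theorem}\label{Th2}
Let $n\ge5$. The equation \eqref{Eq} has a sequence of solutions whose norms in $H^1(M)$ tend to infinity
\begin{enumerate}
\item[(i)] for every $h\in\mathcal H$ if $M$ is not simply connected,
\item[(ii)] for every $h$ in an open and dense subset of $\mathcal H$, for the $C^\infty$ topology, if $M$ is arbitrary.
\end{enumerate}
These solutions change sign when $h<c_n\Scal_g$.
\end{theorem}

Under (i) or (ii), this removes local conformal flatness from the multiplicity theorem of \cite{V}, and it adds the dimensions $5$ and $6$. We do not know whether (ii) holds for every $h\in\mathcal H$: on a simply connected manifold, the geodesic given by the Lyusternik--Fet theorem may be degenerate or have self-intersections. The dimensions $3$ and $4$ are not covered.

\subsection{The case of arbitrary potentials}

When $\varphi_h$ has zeros, the metric $|\varphi_h|g$ is singular and we have no general existence theorem for closed geodesics. However, they can be created by a perturbation which is small in $C^1(M)$, the topology used in \cite{PV2}.

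\begin{theorem}\label{Th3}
Let $n\ge5$. There is an open subset $\mathcal O$ of $C^\infty(M)$, dense in $C^1(M)$, such that for every $h\in\mathcal O$ the equation \eqref{Eq} has a sequence of solutions whose norms in $H^1(M)$ tend to infinity. If $h_0\in C^1(M)$ and $\varphi_{h_0}<0$ at some point, then $h_0$ is a limit in $C^1(M)$ of potentials in $\mathcal O$ for which these solutions change sign.
\end{theorem}

\subsection{Method and organization of the article}

Taking the number of bubbles as the large parameter, with weighted sup norms, is an idea of Wei and Yan \cite{WY}; the closest earlier result is \cite{CWY}. For subcritical equations, chains of spikes without rotational symmetry were constructed by Ao, Musso and Wei \cite{AMW} and del Pino, Wei and Yao \cite{dPWY}, through a second reduction to a problem on a curve. The Fourier analysis of the interaction matrix appears in \cite{dPWY} and in Musso and Wei \cite{MW}. Our use of domain variations is related to the local Pohozaev identities of Peng, Wang and Yan \cite{PWY}.

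The main difficulty is that the forces between neighboring bubbles are $k$ times larger than the forces which select the curve. Our errors are small compared with the former only. We show that they have a discrete divergence structure, uniformly in $k$. We then find a critical point of the reduced energy, whose index is of order $k$, with the Conley index. This last step only needs estimates on first derivatives of the errors.

\smallskip
Two corollaries are stated in Section~\ref{Sec2}. The reduction is carried out in Section~\ref{Sec3}, and Theorem~\ref{Th1} is proved in Section~\ref{Sec4}. The remaining proofs are in Section~\ref{Sec5}.

\section{Additional results}\label{Sec2}

\subsection{Instability in the absence of an energy bound}

It is observed in \cite{PV2}, on the basis of the examples in \cite{V,CWY}, that the bound in $H^1(M)$ cannot be removed from the stability theorem of that article. In fact, it is needed for every manifold and every potential:

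\begin{corollary}\label{Cor1}
Let $n\ge5$ and $h_0\in C^1(M)$. Then there exist smooth functions $h_j\to h_0$ in $C^1(M)$ and solutions $u_j$ to \eqref{Eq} with $h=h_j$ such that $\|u_j\|_{H^1(M)}\to\infty$. If $\varphi_{h_0}<0$ somewhere or $\Delta_g+h_0$ has a negative eigenvalue, then the $u_j$ can be chosen to change sign.
\end{corollary}

\subsection{The case of constant potentials}

If $\varphi_h$ is constant, the relevant geodesics are those of $g$ itself:

\begin{corollary}\label{Cor2}
Let $n\ge5$ and assume that $\Scal_g$ is constant. Let $h\ne c_n\Scal_g$ be a constant such that $-h$ is not an eigenvalue of $\Delta_g$. Then, for every nondegenerate simple closed geodesic $\gamma$ of $g$, there are solutions to \eqref{Eq} satisfying \eqref{Th1Eq}. If $M$ is not simply connected, the same holds for at least one shortest noncontractible closed geodesic.
\end{corollary}

\section{A reduction to finitely many parameters}\label{Sec3}

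Let $h$, $s$ and $\cC$ be as in Theorem~\ref{Th1}. We write
$$\nu:=n-2\ge3,\quad p:=2^*-1,\quad f(t):=|t|^{p-1}t,\quad L:=\Delta_g+h,\quad d:=d_g,$$
$$Q(u,u'):=\int_M\big(\langle\nabla u,\nabla u'\rangle+huu'\big)dv_g,\qquad J(u):=\frac12Q(u,u)-\frac1{2^*}\int_M|u|^{2^*}dv_g.$$
For smooth $\Lambda>0$, the change $(g,u,\varphi_h)\mapsto(\Lambda^{4/\nu}g,\Lambda^{-1}u,\Lambda^{-4/\nu}\varphi_h)$ preserves \eqref{Eq}. It also preserves the metric $|\varphi_h|g$, the measure $|u|^{2^*}dv_g$, and the assumptions and conclusions of Theorem~\ref{Th1}. We may therefore assume that $\varphi_h=s$ in an open set $O$ which contains the curves of $\cC$. These curves are then geodesics of $g$, of length $\ell$.

\smallskip
Let $\omega_{n-1}$ be the volume of the unit $(n-1)$-sphere, and define
$$A:=\int_{\R^n}U^2dy,\quad B:=\frac1{\nu\omega_{n-1}}\Big(\int_{\R^n}U^pdy\Big)^2,\quad b_m:=\frac{s^{m+1}}{m^\nu},\quad\zeta:=\sum_{m\ge1}b_m\ge\frac78.$$
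Given a large even integer $k$, we define $\delta$, $\mu$ and $\eta$ by
\begin{equation}\label{Scales}
\delta:=\ell/k,\qquad\eta:=\mu/\delta,\qquad A\mu^2=\nu B\zeta\eta^\nu.
\end{equation}
Then $\eta^\nu\asymp\mu^2$ and $\eta^{\nu-2}\asymp\delta^2$. In particular, $\eta\to0$ and $\delta^2\lesssim\eta$.

Fix $D\ge1$. We let $\cA_k$ be the open set of configurations $\Xi=(\xi_i,\mu_i)_{i\in\Z/k\Z}$ such that $\xi_i\in O$, $|\ln(\mu_i/\mu)|<1$ and
\begin{equation}\label{Adm}
D^{-1}\delta|i-j|<d_{ij}:=d(\xi_i,\xi_j)<D\delta|i-j|\quad\text{for }i\ne j,
\end{equation}
where $|i-j|$ is the distance in $\Z/k\Z$. In this section, all implicit constants and all terms $\smallo(1)$, which refer to $k\to\infty$, are uniform in $\Xi\in\cA_k$ and in the indices. We let $B_i$ and $2B_i$ be the balls of center $\xi_i$ and radii $\delta/(8D)$ and $\delta/(4D)$.

A tangent vector to $\cA_k$ is written $v=(v_i,\beta_i)_i$, where $v_i\in T_{\xi_i}M$ and $\beta_i$ is the variation of $\ln\mu_i$. Comparing neighboring vectors by parallel transport, we set
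$$a_i:=|\beta_i|+|v_i|+\delta^{-1}|v_{i+1}-v_i|,\qquad\|v\|_1:=\sum_ia_i.$$
The model for the energy of a chain is
\begin{equation}\label{Model}
F^0(\Xi):=s\sum_i\bigg(\frac A2\mu_i^2-B\sum_{1\le m\le\sqrt k}s^{m+1}\frac{(\mu_i\mu_{i+m})^{\nu/2}}{d_{i,i+m}^\nu}\bigg).
\end{equation}
Finally, let $\vartheta_\xi$ be the density of $dv_g$ in normal coordinates at $\xi$, and let
$$T_iu(y):=\mu_i^{\nu/2}\big(\vartheta_{\xi_i}^{1/2^*}\cdot u\circ\exp_{\xi_i}\big)(\mu_iy),\qquad y\in T_{\xi_i}M.$$

\begin{proposition}\label{Pr}
For large $k$, there exist a function $F\in C^2(\cA_k)$ and functions $u_\Xi\in C^2(M)$, $\Xi\in\cA_k$, with the following properties:
\begin{enumerate}
\item[(i)] If $dF(\Xi)=0$, then $u_\Xi$ solves \eqref{Eq}. If moreover $s=1$ and $L$ is coercive, then $u_\Xi>0$.
\item[(ii)] $s^iT_iu_\Xi\to U$ in $C^1_{\rm loc}$, $\int_{B_i}|u_\Xi|^{2^*}dv_g\to K_n^{-n}$ and $\int_{M\setminus\bigcup B_i}|u_\Xi|^{2^*}dv_g=\smallo(k)$. Moreover, $u_\Xi\to0$ uniformly at any fixed positive distance from $\{\xi_i\}_i$.
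\item[(iii)] $|dF(v)-dF^0(v)|=\smallo(\mu^2)\|v\|_1$ for all tangent vectors $v$.
\end{enumerate}
\end{proposition}

The divergence structure mentioned in the introduction is expressed by the norm in (iii). The rest of this section is the proof of Proposition~\ref{Pr}.

\smallskip
We denote by $G$ both the operator $L^{-1}$ and its kernel. We have $|G|+d|\nabla G|\lesssim d^{-\nu}$. By the Hadamard parametrix (see \cite[Section~17.4]{Ho}), near the diagonal $G$ is, up to a $C^1$ function, a finite sum $\sum_{j\ge0}w_j(x,x')F_j(d(x,x'))$. Here the $w_j$ are smooth, $w_0=1+\bigO(d^2)$, $F_0(t)=t^{-\nu}/(\nu\omega_{n-1})$ and $F_j$ is homogeneous of degree $2j-\nu$ up to a logarithm. Hence $G=F_0(d)+G_1$, where
\begin{equation}\label{Green}
|G_1|+d|\nabla G_1|\lesssim d^{2-\nu}\quad\text{and}\quad|(Y_x+Y_{x'})G_1|\lesssim\|Y\|_{C^1}d^{2-\nu}
\end{equation}
for every vector field $Y$ on $M$.

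Let $\chi\ge0$ be a smooth cutoff function with $\chi=1$ in $[0,1/2]$ and $\chi=0$ in $[1,\infty)$. Let $Z:=(\frac\nu2U+\langle y,\nabla U\rangle,\nabla U)$. We define smooth functions $S_i$ and $Z_i$ supported in $B_i$, the second one with values in $\R\times T_{\xi_i}M$, by
$$\int_MS_iu\,dv_g=\int\chi(24D\eta|y|)U^p\,T_iu\,dy,\qquad\int_MZ_iu\,dv_g=\int\chi(|y|)Z\,T_iu\,dy$$
for all $u$. Our approximate solution is $W$, where
$$W_i:=GS_i,\qquad S:=\sum_is^iS_i,\qquad W:=GS=\sum_is^iW_i.$$
We let $r_i:=\mu+d(\cdot,\xi_i)$, $r:=\min_ir_i$,
$$H:=\mu^{\nu/2}r^{-\nu}\Big(1+\frac r\delta\Big),\quad\Theta:=\Big(\frac r\delta\Big)^{1/2}H,\quad\|\psi\|_*:=\sup_M\frac{|\psi|}\Theta,\quad\|E\|_{**}:=\sup_M\frac{r^2|E|}\Theta.$$

\begin{step}\label{Step1}
We have
\begin{align}
&\int_M|G(\cdot,x')|\big((\mu/r)^\tau r^{-2}\Theta\big)(x')\,dv_g(x')\lesssim(\mu/r)^\tau\Theta\quad\text{for }\tau\in\{0,1/4\},\label{Pot}\\
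&r^2H^{p-1}\lesssim(\mu/r)^{2/3},\qquad r^2\Theta^{p-1}=\smallo(1),\label{Small}\\
&|W|+r|\nabla W|\lesssim H,\qquad\|S-f(W)\|_{**}\lesssim\eta^{1/2}.\label{Err}
\end{align}
Moreover, $T_iW=s^iU+\bigO(\eta)$ on every fixed ball.
\end{step}

\begin{proof}[Proof of Step~\ref{Step1}]
By \eqref{Adm}, a ball of radius $R$ contains at most $C(1+R/\delta)$ of the points $\xi_i$. Also, at least $C^{-1}(1+r(x)/\delta)$ of them are within distance $2r(x)$ of $x$. Therefore
\begin{equation}\label{Sum}
\sum_ir_i^{-a}\asymp r^{-a}(1+r/\delta)\quad\text{for every }a>1.
\end{equation}
Thus $(\mu/r)^\tau r^{-2}\Theta\asymp\mu^{\tau+\nu/2}\delta^{-1/2}\sum_ir_i^{-a}$ with $a:=n-\frac12+\tau\in(3,n)$. Since $\int_Md(\cdot,x')^{-\nu}r_i(x')^{-a}dv_g\lesssim r_i^{2-a}$, a second use of \eqref{Sum} gives \eqref{Pot}.

The estimates \eqref{Small} follow from $\nu\ge3$, $r\ge\mu$ and the identities
$$r^2H^{p-1}=(\mu/r)^2(1+r/\delta)^{4/\nu},\qquad r^2\Theta^{p-1}=(\mu/r)^2(1+r/\delta)^{4/\nu}(r/\delta)^{2/\nu}.$$

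Since $|S_i|\lesssim\mu^{2+\nu/2}r_i^{-n-2}$, we have
\begin{equation}\label{Wi}
|W_i|+r_i|\nabla W_i|\lesssim\mu^{\nu/2}r_i^{-\nu},
\end{equation}
which gives the first part of \eqref{Err}. In $2B_i$, we use normal coordinates at $\xi_i$ and set $U_i:=\mu_i^{-\nu/2}U(\cdot/\mu_i)$. There $G(x,x')=F_0(|x-x'|)(1+\bigO(\delta^2))$. The part of $U_i^p$ removed by the cutoff has Newtonian potential $\bigO(\eta^2\mu^{\nu/2}\delta^{-\nu})$. Hence
\begin{equation}\label{WiUi}
|W_i-U_i|\lesssim(\delta^2+\eta^2)U_i\lesssim\eta U_i\quad\text{in }2B_i.
\end{equation}
Moreover, $\sum_{j\ne i}|W_j|\lesssim\mu^{\nu/2}\delta^{-\nu}\lesssim(r/\delta)^\nu U_i$ in $2B_i$. This gives the claim on $T_iW$. It also gives, in $2B_i$,
$$\frac{r^2|S-f(W)|}\Theta\lesssim\big(\eta+(r/\delta)^\nu\big)\frac{r^2U_i^p}\Theta\lesssim\big(\eta+(r/\delta)^\nu\big)\Big(\frac\mu r\Big)^2\Big(\frac\delta r\Big)^{1/2}\lesssim\eta^{1/2}.$$
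Outside these balls, $S=0$ and $r\gtrsim\delta$, so the same quotient is $\bigO(\eta^{2/3})$ by \eqref{Small}.
\end{proof}

\begin{step}\label{Step2}
For large $k$, all $E\in C^0(M)$ and all $\theta_i\in\R\times T_{\xi_i}M$, the problem
\begin{equation}\label{Lin}
L\psi-f'(W)\psi=E+\eta^{1/2}\sum_i\sigma_i\cdot Z_i,\qquad\int_MZ_i\psi\,dv_g=\eta^{1/2}\theta_i
\end{equation}
has a unique solution $(\psi,(\sigma_i)_i)$, and $\|\psi\|_*+\max_i|\sigma_i|\lesssim\|E\|_{**}+\max_i|\theta_i|$.
\end{step}

\begin{proof}[Proof of Step~\ref{Step2}]
By the Fredholm alternative, it suffices to prove the estimate. Suppose that, along a sequence $k\to\infty$, its left-hand side equals $1$ and its right-hand side tends to $0$. Pick any indices $i=i(k)$. Up to a subsequence, $\sigma_i\to\sigma$ and $\eta^{-1/2}T_i\psi\to\psi_\infty$ in $C^1_{\rm loc}(\R^n)$, where
$$\Delta\psi_\infty-pU^{p-1}\psi_\infty=\chi\,\sigma\cdot Z,\qquad\int_{\R^n}\chi Z\psi_\infty\,dy=0,\qquad|\psi_\infty|\lesssim(1+|y|)^{\frac12-\nu}.$$
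Elliptic estimates give $|\nabla\psi_\infty|\lesssim(1+|y|)^{-\frac12-\nu}$, so $\psi_\infty\in D^{1,2}(\R^n)$. Testing the equation with $\sigma\cdot Z$ gives $\sigma=0$. The kernel of $\Delta-pU^{p-1}$ in $D^{1,2}(\R^n)$ is spanned by the components of $Z$ (see \cite{BE}), so $\psi_\infty=0$.

Since the indices were arbitrary, $\max_i|\sigma_i|\to0$, and $\psi/\Theta\to0$ uniformly in $\{r\le R\mu\}$ for every $R$. Now apply $G$ to \eqref{Lin}. We have $\|\eta^{1/2}Z_i\|_{**}\lesssim1$ and the supports of the $Z_i$ are disjoint. Hence \eqref{Pot} and \eqref{Small} give $|\psi|\lesssim(\smallo(1)+(\mu/r)^{1/4})\Theta$. Therefore $\|\psi\|_*\to0$, which is a contradiction.
\end{proof}

Next, we describe how a tangent vector $v$ acts near the points $\xi_i$. Move $(\xi_i,\mu_i)$ with velocity $(v_i,\beta_i)$ and move $y$ by parallel transport. We let $X_i$ be the velocity of the point $x=\exp_{\xi_i}(\mu_iy)$. This is a vector field on a ball of fixed radius centered at $\xi_i$, with $X_i(\xi_i)=v_i$ and $\|X_i\|_{C^2}\lesssim a_i$. In normal coordinates, the metric is the identity up to a term $\bigO(|x|^2)$ which depends smoothly on the center. Hence the Lie derivative of $g$ satisfies
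\begin{equation}\label{Killing}
\mathcal L_{X_i}g=2\beta_ig+\bigO(r_i^2a_i)\quad\text{and}\quad\nabla(\mathcal L_{X_i}g)=\bigO(r_ia_i).
\end{equation}
For a vector field $X$, we set $\cD_Xu:=\langle X,\nabla u\rangle+\frac1{2^*}(\dv_gX)u$. The factor in the definition of $T_i$ is the Jacobian of $y\mapsto x$ to the power $1/2^*$. Thus, for every fixed function $u$,
\begin{equation}\label{Transport}
\partial_v(T_iu)=T_i(\cD_{X_i}u).
\end{equation}

\begin{step}\label{Step3}
There exist $u_\Xi=W+\psi$ and $F\in C^2(\cA_k)$ which satisfy (i), (ii) and
\begin{equation}\label{Psi}
|\psi|+r|\nabla\psi|\lesssim\eta^{1/2}\Theta.
\end{equation}
Moreover, for every smooth vector field $X$ on $M$ which equals $X_i$ in each $B_i$,
\begin{equation}\label{dF}
dF(v)=-Q(u_\Xi,\cD_Xu_\Xi).
\end{equation}
\end{step}

\begin{proof}[Proof of Step~\ref{Step3}]
We look for $u=W+\psi$ and $(\sigma_i)_i$ such that
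\begin{equation}\label{Proj}
Lu-f(u)=\eta^{1/2}\sum_i\sigma_i\cdot Z_i,\qquad\int_MZ_iu\,dv_g=s^i\int\chi ZU\,dy.
\end{equation}
This is \eqref{Lin} with $\theta_i=\bigO(\eta^{1/2})$ and $E=f(W+\psi)-f'(W)\psi-S$. If $\|\psi\|_*\le1$, then $|f'(W+\psi)-f'(W)|\lesssim\Theta^{p-1}$ for $n\ge6$, with the additional term $H^{p-2}\Theta$ for $n=5$. By \eqref{Small}, this is $\smallo(r^{-2})$ in all cases.

By \eqref{Err}, Step~\ref{Step2} and the contraction principle, \eqref{Proj} has a unique solution with $\|\psi\|_*\le1$, and $\|\psi\|_*+\max_i|\sigma_i|\lesssim\eta^{1/2}$. Elliptic estimates on balls of radius comparable to $r$ give \eqref{Psi} and $u\in C^2(M)$. The linearization of \eqref{Proj} at this solution is a small perturbation of \eqref{Lin}. By the implicit function theorem, $u=u_\Xi\in C^0(M)$ and $(\sigma_i)_i$ are $C^1$ functions of $\Xi$. By the equation, $\Xi\mapsto u_\Xi$ is then also $C^1$ with values in $H^1(M)$.

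We define $F(\Xi):=J(u_\Xi)$. Differentiating the constraints in \eqref{Proj} and using \eqref{Transport}, we find $\int_MZ_i(\partial_vu+\cD_{X_i}u)\,dv_g=0$. Therefore
\begin{equation}\label{dF2}
dF(v)=-\eta^{1/2}\sum_i\sigma_i\cdot\int_MZ_i\,\cD_{X_i}u\,dv_g=-J'(u)(\cD_Xu).
\end{equation}
After an integration by parts, the middle expression shows that $F$ is $C^2$. Since $2^*f(u)\cD_Xu=\dv_g(|u|^{2^*}X)$, we obtain \eqref{dF}.

By Step~\ref{Step1}, \eqref{Psi} and elliptic estimates, $s^iT_iu\to U$ in $C^1_{\rm loc}$. Hence
$$s^i\int_MZ_i\,\cD_{X_i}u\,dv_g=\Big(\int\chi\,Z\otimes Z\,dy+\smallo(1)\Big)(\beta_i,v_i/\mu_i).$$
This matrix is invertible. By \eqref{dF2}, $dF(\Xi)=0$ implies that all the $\sigma_i$ vanish, and so $u$ solves \eqref{Eq}. If $s=1$ and $L$ is coercive, then $G>0$ and $W>0$. The negative part $u^-$ then satisfies $u^-\le\Theta$ and $u^-\le G(\Theta^{p-1}u^-)$. By \eqref{Pot} and \eqref{Small}, $\|u^-\|_*\le\smallo(1)\|u^-\|_*$. Thus $u^-=0$ and $u=G(u^p)>0$. This proves (i).

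In $B_i$ we have $|u|\lesssim U_i$, so $\int_{B_i}|u|^{2^*}dv_g\to K_n^{-n}$ by dominated convergence. Outside $\bigcup_iB_i$, \eqref{Small} and \eqref{Sum} give
$$|u|^{2^*}\lesssim r^{-2}\Theta^2\asymp\mu^\nu\delta^{-2}\sum_i(\delta+r_i)^{-2\nu}.$$
As $2\nu>n$, the integral of the right-hand side is $\bigO(k\eta^\nu)$. Finally, at a fixed distance from the points, $|u|\lesssim\eta^{\nu/2}\delta^{(\nu-3)/2}\to0$. This proves (ii).
\end{proof}

\begin{step}\label{Step4}
Let $I_{ij}:=\int_MS_iW_j\,dv_g$. Then
$$dF(v)=-\frac12\sum_{i,j}s^{i+j}\partial_vI_{ij}+\bigO\big(\eta^{1/2}\mu^2\|v\|_1\big).$$
\end{step}

\begin{proof}[Proof of Step~\ref{Step4}]
Let $X$ be as in Step~\ref{Step3}. Since $LW=S$ is supported in $\bigcup_iB_i$, it follows from \eqref{Transport} and the symmetry of $G$ that
$$Q(W,\cD_XW)=\sum_is^i\int_MS_i\,\cD_{X_i}W\,dv_g=\int_M(\partial_vS)W\,dv_g=\frac12\sum_{i,j}s^{i+j}\partial_vI_{ij}.$$
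It remains to compare this with \eqref{dF} for a good choice of $X$. For every $u\in C^2(M)$, integration by parts gives
\begin{multline}\label{Stress}
Q(u,\cD_Xu)=\int_M\Big(\Big(\frac12\mathcal L_Xg-\frac{\dv_gX}ng\Big)(\nabla u,\nabla u)+\frac u{2^*}\langle\nabla u,\nabla\dv_gX\rangle\\
-\Big(\frac12\langle X,\nabla h\rangle+\frac hn\dv_gX\Big)u^2\Big)dv_g.
\end{multline}
By \eqref{Killing}, \eqref{Err} and \eqref{Psi}, the contribution of $B_i$ to the difference of the values of \eqref{Stress} at $u_\Xi$ and at $W$ is
$$\bigO\Big(\eta^{1/2}a_i\int_{B_i}H^2dv_g\Big)=\bigO(\eta^{1/2}\mu^2a_i).$$
Here we used $n\ge5$. The contribution of $M':=M\setminus\bigcup_iB_i$ is
\begin{equation}\label{Outer}
\bigO\Big(\eta^{1/2}\int_{M'}\big(|X|+|\nabla X|+r|\nabla^2X|\big)r^{-2}\Theta^2dv_g\Big).
\end{equation}

We now construct $X$. Let $Y_i$ be a smooth vector field on $M$ with $Y_i(\xi_i)=v_i$, which depends smoothly on $\xi_i$ and linearly on $v_i$. For instance, take a radially parallel field multiplied by a fixed cutoff. Then
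\begin{equation}\label{Yi}
\|Y_i\|_{C^2}\lesssim a_i\quad\text{and}\quad\|Y_{i+1}-Y_i\|_{C^2}\lesssim\delta a_i.
\end{equation}
Let $\bar r_i:=\delta+d(\cdot,\xi_i)$ and $\bar r:=\min_i\bar r_i$. Let $\tilde d$ be a smooth function on $M\times M$ which equals $d^2$ near the diagonal and is positive elsewhere. Let $(\chi_i)_i$ be the partition of unity in which $\chi_i$ is proportional to $(\delta^2+\tilde d(\cdot,\xi_i))^{-\nu-1/2}$. By \eqref{Sum}, for $b\in\{0,1,2\}$,
$$|\nabla^b\chi_i|\lesssim\bar r^{-b}\bar\chi_i,\quad\text{where }\bar\chi_i:=\frac\delta{\bar r}\Big(\frac{\bar r}{\bar r_i}\Big)^{2\nu+1}\text{ and }\sum_{i:\,\bar r_i\gtrsim\bar r_l}\bar\chi_i\lesssim\Big(\frac{\bar r}{\bar r_l}\Big)^{2\nu}.$$
We set
$$Y:=\sum_i\chi_iY_i\quad\text{and}\quad\mathfrak m:=\frac\delta{\bar r}\sum_la_l\Big(\frac{\bar r}{\bar r_l}\Big)^{2\nu}.$$
Fix $x\in M$ and let $\xi_j$ be a closest point to $x$. By \eqref{Adm}, every index $l$ on the shorter arc between $j$ and $i$ satisfies $\bar r_l(x)\lesssim\bar r_i(x)$. Summing \eqref{Yi} along these arcs, we find at the point $x$
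$$\sum_i\bar\chi_i\|Y_i-Y_j\|_{C^2}\lesssim\delta\sum_la_l\sum_{i:\,\bar r_i\gtrsim\bar r_l}\bar\chi_i\lesssim\bar r\,\mathfrak m.$$
Since $Y-Y_j=\sum_i\chi_i(Y_i-Y_j)$, it follows that $|\nabla^b(Y-Y_j)|\lesssim\bar r^{1-b}\mathfrak m$ at $x$. It also follows that
$$\|Y_j\|_{C^2}\le\sum_i\chi_i(x)\big(\|Y_i\|_{C^2}+\|Y_i-Y_j\|_{C^2}\big)\lesssim\mathfrak m(x).$$
In $2B_i$ we have $j=i$ and $|\nabla^b(X_i-Y_i)|\lesssim\delta^{1-b}a_i$, because $X_i-Y_i$ vanishes at $\xi_i$. Therefore the field
$$X:=Y+\sum_i\chi\big(4D\,d(\cdot,\xi_i)/\delta\big)(X_i-Y)$$
equals $X_i$ in $B_i$ and satisfies $|X|+|\nabla X|+r|\nabla^2X|\lesssim\mathfrak m$ in $M'$. In $M'$, we have $r^{-2}\Theta^2\asymp\mu^\nu\delta^{-3}\bar r^{1-2\nu}$. Hence the integral in \eqref{Outer} is at most a constant times
$$\mu^\nu\delta^{-2}\sum_la_l\int_M\bar r_l^{-2\nu}dv_g\lesssim\eta^\nu\|v\|_1\asymp\mu^2\|v\|_1.\qedhere$$
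\end{proof}

\begin{step}\label{Step5}
The estimate (iii) holds.
\end{step}

\begin{proof}[Proof of Step~\ref{Step5}]
We first treat the diagonal terms in Step~\ref{Step4}. Fix a small radius $r_0>0$, and let $\hat X$ be $X_i$ cut off outside the ball of radius $2r_0$. As above, $\frac12\partial_vI_{ii}=Q(W_i,\cD_{\hat X}W_i)$. Define $\hat U$ by $T_i\hat U=\chi(\mu_i|y|/r_0)U$. Both $W_i$ and $\hat U$ satisfy \eqref{Wi}. By \eqref{WiUi} and elliptic estimates, both converge to $U$ in $C^1_{\rm loc}$ after rescaling. Using \eqref{Killing}, \eqref{Stress}, $U\in L^2(\R^n)$ and then \eqref{Transport}, we get
$$\tfrac12\partial_vI_{ii}=Q(\hat U,\cD_{\hat X}\hat U)+\smallo(\mu^2a_i)=-\tfrac12\partial_vQ(\hat U,\hat U)+\smallo(\mu^2a_i).$$
In the last equality, the cutoff contributes $\bigO(\mu^\nu a_i)$.

We now perform Aubin's computation \cite{A}. In normal coordinates at $\xi_i$, we have $\hat U=\Lambda\tilde u$, with $\Lambda:=\vartheta_{\xi_i}^{-1/2^*}$ and $\tilde u:=\chi(|x|/r_0)U_i$. Since $\tilde u$ is radial,
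$$Q(\hat U,\hat U)=\int_{\R^n}\big(\vartheta_{\xi_i}^{2/n}|\nabla\tilde u|^2+V\tilde u^2\big)dx,\qquad V:=\Lambda^{-p}L\Lambda.$$
The coefficients depend smoothly on $\xi_i$ and $x$. From $\vartheta_{\xi_i}=1-\frac16\Ric(x,x)+\bigO(|x|^3)$, we get $V(0)=(h-\frac\nu{6n}\Scal_g)(\xi_i)$. Moreover, $\int_{\R^n}|y|^2|\nabla U|^2dy=n(n+2)c_nA$. By rescaling and dominated convergence,
$$Q(\hat U,\hat U)=K_n^{-n}+A\mu_i^2\Big(h-\frac\nu{6n}\Scal_g-\frac{n+2}{3n}c_n\Scal_g\Big)(\xi_i)+\smallo(\mu^2)$$
in $C^1$ with respect to $(\xi_i,\ln\mu_i)$. The function in parentheses is $\varphi_h$, which equals $s$ in $O$. Therefore
\begin{equation}\label{Self}
-\tfrac12\partial_vI_{ii}=\partial_v\big(\tfrac12sA\mu_i^2\big)+\smallo(\mu^2a_i).
\end{equation}

Now let $j=i+m$ with $1\le m\le k/2$, and set $a_{ij}:=a_i+a_j+\frac1m\sum_{l=i}^{j-1}a_l$. For each $m$, we have $\sum_ia_{i,i+m}\le3\|v\|_1$. Write $\bar S(y):=\chi(24D\eta|y|)U(y)^p$, $x:=\exp_{\xi_i}(\mu_iy)$ and $x':=\exp_{\xi_j}(\mu_jy')$. Then
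$$I_{ij}=(\mu_i\mu_j)^{\nu/2}\iint\bar S(y)\bar S(y')\big(\vartheta_{\xi_i}(\mu_iy)\vartheta_{\xi_j}(\mu_jy')\big)^{1/2^*}G(x,x')\,dy\,dy',$$
and $d(x,x')\asymp d_{ij}$ on the domain of integration. If $d_{ij}\ge r_0$, then clearly $|\partial_vI_{ij}|\lesssim\mu^\nu a_{ij}$.

Assume that $d_{ij}<r_0$, use normal coordinates at $\xi_i$, and set $\epsilon:=\mu(|y|+|y'|)/d_{ij}$. By \eqref{Yi}, $|v_j-v_i|\lesssim d_{ij}a_{ij}$. The velocities of $x$ and $x'$ are $X_i(x)$ and $X_j(x')$, and
$$X_j(x')-X_i(x)=v_j-v_i+\bigO(\epsilon\,d_{ij}a_{ij}).$$
At the scale $d_{ij}$, the metric is Euclidean up to a relative error $\bigO(d_{ij}^2)$. Hence
$$d(x,x')=d_{ij}\big(1+\bigO(\epsilon)\big),\qquad\partial_v\ln d(x,x')=\partial_v\ln d_{ij}+\bigO\big((\epsilon+d_{ij})a_{ij}\big),$$
and $|\partial_v\ln d_{ij}|\lesssim a_{ij}$. The two velocities differ from $Y_i(x)$ and $Y_i(x')$ by $\bigO(d_{ij}a_{ij})$. By \eqref{Green}, $|\partial_vG_1(x,x')|\lesssim d_{ij}^{2-\nu}a_{ij}$. The densities are $1+\bigO(\delta^2)$, and their derivatives are $\bigO(\delta^2a_{ij})$. Finally, $\int\bar S\,dy=\int U^pdy+\bigO(\eta^2)$ and $\int|y|\bar S\,dy\lesssim1$. Altogether,
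\begin{equation}\label{Pair}
\partial_vI_{ij}=B\,\partial_v\big((\mu_i\mu_j)^{\nu/2}d_{ij}^{-\nu}\big)+\bigO\big(\eta^\nu m^{-\nu}(\eta+d_{ij})a_{ij}\big).
\end{equation}
In particular, $|\partial_vI_{ij}|\lesssim\eta^\nu m^{-\nu}a_{ij}$ for all pairs. So the pairs with $m>\sqrt k$ contribute $\smallo(\eta^\nu)\|v\|_1$. For the other pairs, $d_{ij}=\smallo(1)$. Since $\eta^\nu\asymp\mu^2$, (iii) follows from Step~\ref{Step4}, \eqref{Self} and \eqref{Pair}.
\end{proof}

\section{Proof of Theorem~\ref{Th1}}\label{Sec4}

We look for a critical point of $\Phi:=sF/(B\eta^\nu)$. By \eqref{Scales} and \eqref{Model}, the function $\Phi^0:=sF^0/(B\eta^\nu)$ is given by
\begin{equation}\label{Phi0}
\Phi^0=\sum_i\bigg(\frac{\nu\zeta}2\Big(\frac{\mu_i}\mu\Big)^2-\sum_{1\le m\le\sqrt k}b_m\Big(\frac{\mu_i\mu_{i+m}}{\mu^2}\Big)^{\nu/2}\Big(\frac{d_{i,i+m}}{m\delta}\Big)^{-\nu}\bigg).
\end{equation}
By Proposition~\ref{Pr},
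\begin{equation}\label{PhiErr}
|d\Phi(v)-d\Phi^0(v)|=\smallo(1)\|v\|_1.
\end{equation}

We begin with the infinite straight chain in $\R^n$. Consider sequences $w=(\alpha_i,e_i)_{i\in\Z}$, with $\alpha_i\in\R$ and $e_i=(e_i^\parallel,e_i^\perp)\in\R\times\R^{n-1}$. They describe the chain with scales $\mu e^{\alpha_i}$ and edges $\xi_{i+1}-\xi_i=\delta((1,0)+e_i)$. We set
$$\alpha_{i,m}:=\frac{\alpha_i+\alpha_{i+m}}2,\qquad e_{i,m}:=\frac1m\sum_{l=i}^{i+m-1}e_l.$$
If the sum in \eqref{Phi0} is taken over all $m\ge1$, its Hessian at $w=0$ is
$$\langle Kw,w\rangle=\nu\sum_i\Big(2\zeta\alpha_i^2-\sum_{m\ge1}b_m\big(\nu(\alpha_{i,m}-e^\parallel_{i,m})^2+(e^\parallel_{i,m})^2-|e^\perp_{i,m}|^2\big)\Big).$$
Here $K$ is a symmetric convolution operator with a summable matrix kernel. It commutes with the action of $O(n-1)$ on $e^\perp$.

\begin{lemma}\label{Lem1}
The Fourier symbol $\hat K(\theta)$ is invertible for every $\theta\in[-\pi,\pi]$. Moreover, the $(\alpha,\alpha)$ entry of $\hat K(0)$ is not zero.
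\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lem1}]
Let $C_m:=\cos(m\theta/2)$ and $D_m:=\frac{\sin(m\theta/2)}{m\sin(\theta/2)}$, with $D_m:=1$ at $\theta=0$. Then $|C_m|\le1$, $|D_m|\le1$ and $D_1=1$. Define
$$\Sigma_1:=\sum_mb_mC_m^2,\qquad\Sigma_2:=\sum_mb_mC_mD_m,\qquad\Sigma_3:=\sum_mb_mD_m^2.$$
After multiplying the $e$ variable by a phase $e^{\mathrm i\theta/2}$, the matrix $\nu^{-1}\hat K(\theta)$ is the direct sum of
$$\begin{pmatrix}2\zeta-\nu\Sigma_1&\nu\Sigma_2\\\nu\Sigma_2&-(\nu+1)\Sigma_3\end{pmatrix}\quad\text{and}\quad\Sigma_3\,\mathrm{Id}_{n-1}.$$
At $\theta=0$, the first entry is $(2-\nu)\zeta\ne0$. We have $\Sigma_3\ge1-\sum_{m\ge2}m^{-3}>0$. Consequently,
$$\Sigma_1-\Sigma_2^2/\Sigma_3\le\Sigma_1-2C_1\Sigma_2+C_1^2\Sigma_3=\sum_mb_m(C_m-C_1D_m)^2.$$
The determinant of the first block, divided by $\Sigma_3$, is
\begin{multline*}
\nu\Sigma_1+\nu^2(\Sigma_1-\Sigma_2^2/\Sigma_3)-2(\nu+1)\zeta\\
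\le-(\nu+2)\zeta+\sum_{m\ge1}b_m\big(\nu^2(C_m-C_1D_m)^2-\nu(1-C_m^2)\big).
\end{multline*}
The term $m=1$ is nonpositive. Since $C_2-C_1D_2=-\sin^2(\theta/2)$, the other terms add up to at most
$$\nu^2\Big(2^{-\nu}+4\sum_{m\ge3}m^{-\nu}\Big)\le9\Big(\frac18+4\sum_{m\ge3}m^{-3}\Big)<4.$$
We used that $\nu^2m^{-\nu}$ is decreasing in $\nu\ge3$ for $m\ge2$. As $(\nu+2)\zeta\ge35/8$, the determinant is negative.
\end{proof}

We now separate the shape of the curve from the microscopic variables. For the shape, we use broken geodesics as in \cite[\S16]{Mi}. Given a large integer $N$, let
$$\cC_N:=\big\{(\gamma(j/N))_{j\in\Z/N\Z}:\gamma\in\cC\big\}\subset M^N.$$
Let $\cZ$ be a compact neighborhood of $\cC_N$ such that $\kappa:=N\max_{z\in\cZ}\operatorname{dist}(z,\cC_N)$ is small. For $z\in\cZ$, we set
$$t_j:=\frac N\ell\exp_{z_j}^{-1}(z_{j+1}),\qquad\lambda_j:=|t_j|,\qquad\Psi(z):=\frac{(\nu-2)\zeta}{2N}\sum_j\lambda_j^{\frac{2\nu}{\nu-2}}.$$
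Then $\lambda_j=1+\bigO(\kappa)$, and the angles of the broken geodesic through $z$ are $\bigO(\kappa)$.

We take $k=Nq$ with $q$ even, and we call $\{jq,\dotsc,jq+q-1\}$ the $j$-th block. Let $\cE_z$ be the space of all $w=(\alpha_i,e_i)_{i\in\Z/k\Z}$ such that, on the $j$-th block, $e_i\in T_{z_j}M$ and $\sum e_i=0$. To $(z,w)$ we associate the configuration given, for $i$ in the $j$-th block, by
\begin{equation}\label{Coord}
\xi_i:=\exp_{z_j}(y_i),\qquad y_i:=\delta\sum_{l=jq}^{i-1}(t_j+e_l),\qquad\mu_i:=\mu\lambda_j^{\frac\nu{\nu-2}}e^{\alpha_i}.
\end{equation}
These are coordinates on an open set of configurations. We let $\|w\|_a$ be the $\ell^a$ norm, and we define
$$\cN:=\{(z,w):z\in\cZ,\ w\in\cE_z,\ \|w\|_\infty\le\rho\}.$$
The curves of $\cC$ form a compact family of embeddings. For $(z,w)\in\cN$, the edges of the chain differ from those of a uniform subdivision of one of these curves by $\bigO((\rho+\kappa)\delta)$. Hence there is a constant $D$ depending only on $\cC$ and $g$ such that $\cN\subset\cA_k$ whenever $\rho$, $\kappa$ and $N^{-1}$ are small. We assume this from now on. The terms $\smallo(1)$ below may depend on $N$ and $\cZ$.

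The bundle $\cE$ carries the $\ell^2$ metric and the connection induced by the Levi-Civita connections of the spaces $T_{z_j}M$. We denote by $\nabla_w$ and $\nabla_z$ the vertical and horizontal gradients. We identify $T_{z_j}M$ with $T_{z_{j+1}}M$ by parallel transport, followed by the smallest rotation which sends the direction of $t_j$ to that of $t_{j+1}$. Choose an isometry $T_{z_0}M\to\R\times\R^{n-1}$ which sends $t_0/\lambda_0$ to $(1,0)$. Then $w\in\cE_z$ becomes a sequence on $\Z$ which is $k$-periodic up to an element of $O(n-1)$. The operator $K$ acts on such sequences. Let $\Pi$ be the orthogonal projection onto $\cE_z$, which subtracts from $e$ its mean on each block. Then $K_z:=\Pi K$ is a symmetric operator on $\cE_z$. It does not depend on the choice of the isometry, and it is smooth in $z$.

\begin{lemma}\label{Lem2}
There is a constant $C_0$, depending only on $n$, with the following property. If $q$ is large, then $K_z$ is invertible and every bounded solution $w:\R\to\cE_z$ to $\dot w=-K_zw-R(t)$, with $R$ bounded and continuous, satisfies
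$$\sup_t\|w\|_a\le C_0\sup_t\|R\|_a\quad\text{for }a\in\{2,\infty\}.$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lem2}]
Let $c\ge1$ be twice the $\ell^1$ norm of the kernel of $K$, plus one. Then $\|K_z\|_{\ell^\infty\to\ell^\infty}\le c$. For real $\tau$, the symbol of $K-\mathrm i\tau$ is invertible by Lemma~\ref{Lem1}. Wiener's lemma states that a convolution operator with summable kernel and invertible symbol has an inverse with summable kernel. Let $P_\tau$ be the kernel of $(K-\mathrm i\tau)^{-1}$. For $|\tau|\le2c$, these kernels form a compact subset of $\ell^1$.

Assume that $(K_z-\mathrm i\tau)w=R$. Then $w=P_\tau*(R+(0,\sigma))$, where $\sigma$ is equal to a constant $\sigma_j$ on the $j$-th block. Taking the mean of $e$ on this block gives
$$0=\hat P_\tau^{ee}(0)\sigma_j+\smallo(1)\|\sigma\|_\infty+\bigO(\|R\|_\infty)\quad\text{as }q\to\infty,$$
where $\hat P_\tau^{ee}(0)$ is the $(e,e)$ block of $(\hat K(0)-\mathrm i\tau)^{-1}$. This block is invertible because $\hat K^{\alpha\alpha}(0)-\mathrm i\tau\ne0$. Hence $\|\sigma\|_\infty\lesssim\|R\|_\infty$ and $\|w\|_\infty\lesssim\|R\|_\infty$.

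By Neumann series, the resolvent of $K_z$ is uniformly bounded on $\ell^\infty$ in a strip $|\operatorname{Re}\lambda|\le c'$ and in the region $|\lambda|\ge2c$. Let $\Pi^\pm$ be the positive and negative spectral projections of $K_z$. Integrating the resolvent along the boundary of $\{|\lambda|\le2c,\ \pm\operatorname{Re}\lambda\ge c'\}$, we obtain
$$\|e^{\mp tK_z}\Pi^\pm\|_{\ell^\infty\to\ell^\infty}\lesssim e^{-c't}\quad\text{for }t\ge0.$$
The same holds on $\ell^2$ since $K_z$ is symmetric. The variation of constants formula for bounded solutions gives the result.
\end{proof}

\begin{lemma}\label{Lem3}
On $\cN$, we have $\nabla_w\Phi=K_zw+R$ and $k^{-1}\nabla_z\Phi=\nabla\Psi+R'$, where
\begin{align}
\|R\|_\infty&\le C_1(\rho^2+\kappa+N^{-1})+\smallo(1),\label{Rinf}\\
\|R\|_2&\le C_1(\rho+\kappa+N^{-1})\|w\|_2+\smallo(\sqrt k),\label{R2}\\
|R'|&\le C_Nk^{-1/2}\|w\|_2+\smallo(1).\label{Rz}
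\end{align}
The constant $C_1$ does not depend on $\rho$, $\kappa$, $N$ or $k$, and $C_N$ does not depend on $k$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lem3}]
A vertical variation $w'=(\alpha',e')$ changes the points $y_i$ by vectors $y_i'$ which satisfy
\begin{equation}\label{Poinc}
\|y'\|_a\le\ell N^{-1}\|e'\|_a\quad\text{for all }a\in[1,\infty].
\end{equation}
Thus it gives a tangent vector to $\cA_k$ with $\|v\|_1\lesssim\|w'\|_1$. A horizontal variation of unit length gives one with $\|v\|_1\le C_Nk$. Since $\Pi$ is bounded on $\ell^1$, \eqref{PhiErr} shows that $\|\nabla_w(\Phi-\Phi^0)\|_\infty=\smallo(1)$ and $|\nabla_z(\Phi-\Phi^0)|=\smallo(k)$. It is therefore enough to study $\Phi^0$.

Call a pair $(i,i+m)$, $m\le\sqrt k$, \emph{regular} if both indices lie in the same block $j$, and \emph{crossing} otherwise. For a regular pair,
$$\frac{d_{i,i+m}}{m\delta}=\Gamma(y_i,t_j+e_{i,m}),\qquad\Gamma(y,u):=\frac{d\big(\exp_{z_j}y,\exp_{z_j}(y+m\delta u)\big)}{m\delta}.$$
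For $|y|\lesssim N^{-1}$ and $|u|\asymp1$, the derivatives of $\Gamma$ with respect to $(z_j,y,u)$ are uniformly bounded. Moreover, $\Gamma-|u|=\bigO(N^{-2})$ together with its derivatives in $u$.

For a crossing pair, let $m_-$ and $m_+$ be the numbers of edges before and after the node. Let $u_\pm$ be the corresponding means of $t+e$. Then $d_{i,i+m}/(m\delta)$ is a function of $(z,u_-,u_+)$ with bounded derivatives. The differential of the change between two consecutive normal charts is the parallel transport up to $\bigO(N^{-2})$. So, with our identifications,
$$\frac{d_{i,i+m}}{m\delta}=\frac{|m_-u_-+m_+u_+|}m+\bigO(\kappa+N^{-2})+\smallo(1)$$
in $C^2$ with respect to the variables $(m_\pm/m)u_\pm$. The third derivatives in these variables are bounded.

The maps $w\mapsto(\alpha_{i,m},e_{i,m})_i$ are bounded on every $\ell^a$ uniformly in $m$, and so are the partial means in the crossing pairs. Also, $\sum_m|b_m|<\infty$. Together with \eqref{Poinc} and H\"older's inequality, this has two consequences. First, the vertical Hessian of $\Phi^0$ at $w=0$ differs from $K_z$ by $\bigO(\kappa+N^{-1})+\smallo(1)$, as an operator on $\ell^2$ and on $\ell^\infty$. Second, the third vertical derivative is bounded on $\ell^\infty\times\ell^a\times\ell^{a'}$, where $a'$ is the dual exponent of $a$. By Taylor's formula, for $a\in\{2,\infty\}$,
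\begin{equation}\label{Taylor}
\|\nabla_w\Phi^0(z,w)-\nabla_w\Phi^0(z,0)-K_zw\|_a\lesssim\big(\rho+\kappa+N^{-1}+\smallo(1)\big)\|w\|_a.
\end{equation}

We now compute $\nabla_w\Phi^0(z,0)$. At $w=0$, a regular pair satisfies $d_{i,i+m}=m\delta\lambda_j$. By the Gauss lemma, the first variation of $d_{i,i+m}/(m\delta)$ is $\langle t_j/\lambda_j,e'_{i,m}\rangle$. Moreover, $(\mu_i/\mu)^\nu\lambda_j^{-\nu}=(\mu_i/\mu)^2$ by \eqref{Coord}. If all the pairs were regular, the derivative with respect to $\alpha_i$ would thus be
$$\nu(\mu_i/\mu)^2\Big(\zeta-\sum_{m\le\sqrt k}b_m\Big)=\smallo(1).$$
The derivative with respect to $e_i$ would be constant on each block, and so it would be annihilated by $\Pi$. Crossing pairs modify these values by a relative error $\bigO(\kappa+N^{-2})+\smallo(1)$. At an index which is at distance $l$ from the nodes, their total weight is $\bigO((1+l)^{1-\nu})$. Therefore
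$$\|\nabla_w\Phi^0(z,0)\|_\infty\lesssim\kappa+N^{-2}+\smallo(1),\qquad\|\nabla_w\Phi^0(z,0)\|_2=\smallo(\sqrt k).$$
With \eqref{Taylor}, this gives \eqref{Rinf} and \eqref{R2}.

Finally, for each $m$ there are at most $Nm$ crossing pairs. Their total contribution to $\nabla_z\Phi^0$ is thus bounded independently of $k$. By the bounds on $\Gamma$ and \eqref{Poinc}, the contribution of the other terms differs from its value at $w=0$ by at most $C_N\|w\|_1\le C_N\sqrt k\|w\|_2$. At $w=0$, each index of the $j$-th block contributes $(\frac\nu2-1)\zeta\lambda_j^{2\nu/(\nu-2)}$ to $\Phi^0$, up to the truncation in $m$ and the crossing pairs. So this value is $k\nabla\Psi+\smallo(k)$, which proves \eqref{Rz}.
\end{proof}

We use the following facts on the Conley index (see \cite{Co}). A compact set is an \emph{isolating neighborhood} for a flow if no complete orbit contained in it meets its boundary. Its index is the homotopy type of an index pair, and it depends only on the maximal invariant subset. The index is constant along a continuous family of flows for which the set remains isolating. It is trivial if the set contains no complete orbit. Homology is taken with coefficients in $\Z/2\Z$.

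\begin{proof}[Proof of Theorem~\ref{Th1}]
We first choose $\rho$ small, with $C_0C_1\rho\le1/8$. We then choose $N$ large, with $C_0C_1N^{-1}\le\rho/16$.

We claim that $\cC_N$ has arbitrarily small neighborhoods $\cZ$ which are isolating for the flow of $-\nabla\Psi$ and whose index has nonzero homology. Write $b:=2\nu/(\nu-2)>1$.

In the case (P1), $\cC_N$ is a circle of critical points of $\Psi$. Along it, the Hessian of $\sum_j\lambda_j^b$ is
$$b\,\nabla^2\Big(\sum_j\lambda_j\Big)+b(b-1)\sum_j(d\lambda_j)^2.$$
The first term is a positive multiple of the index form on normal broken Jacobi fields, which is nondegenerate. The second one involves only the tangential variations, and among these it vanishes only on shifts. So $\cC_N$ is a nondegenerate critical circle, and its index has the homology of a circle with shifted degrees.

In the case (P2), Jensen's inequality shows that $\Psi$ is constant on $\cC_N$ and strictly larger at all other nearby points. By Sard's theorem, we can take for $\cZ$ a small regular sublevel set of $\Psi$ around $\cC_N$. The homology of the index is then $H_*(\cZ)\ne0$. This proves the claim.

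We fix such a set $\cZ$ with $C_0C_1\kappa\le\rho/16$. For $\tau\in[0,1]$ and $\eps>0$, we consider near $\cN$ the system
\begin{equation}\label{Flow}
\dot z=-\eps\big(\nabla\Psi(z)+\tau R'(z,w)\big),\qquad\frac{Dw}{dt}=-K_zw-\tau R(z,w).
\end{equation}
Its right-hand side is $C^1$. For $\tau=1$, it is the negative gradient flow of $\Phi$, for the metric in which the horizontal part is multiplied by $k/\eps$.

Consider first a complete orbit in $\cN$ for $\eps=0$, so that $z$ is constant. By Lemma~\ref{Lem2}, \eqref{Rinf} and \eqref{R2}, for large $k$ it satisfies
$$\sup_t\|w\|_\infty\le\rho/2\quad\text{and}\quad\sup_t\|w\|_2\le\epsilon_k\sqrt k,$$
where $\epsilon_k>0$ depends only on $k$ and tends to $0$. Now fix $k$. As $\eps\to0$, complete orbits in $\cN$ subconverge locally uniformly to complete orbits for $\eps=0$. Hence, if $\eps=\eps(k)$ is small enough, every complete orbit of \eqref{Flow} in $\cN$ satisfies
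\begin{equation}\label{Apriori}
\sup_t\|w\|_\infty\le3\rho/4\quad\text{and}\quad\sup_t\|w\|_2\le2\epsilon_k\sqrt k,
\end{equation}
for all $\tau\in[0,1]$. By \eqref{Rz}, $R'=\smallo(1)$ along such an orbit. After rescaling time, $z$ is therefore a complete solution in $\cZ$ to $\dot z=-\nabla\Psi(z)+\smallo(1)$. If it met $\partial\cZ$ for a sequence $k\to\infty$, the limit would be a complete orbit of $-\nabla\Psi$ in $\cZ$ meeting $\partial\cZ$. This is impossible. Thus $\cN$ is an isolating neighborhood for all $\tau\in[0,1]$ when $k$ is large.

For $\tau=0$, the system \eqref{Flow} is linear in the fibers and covers the flow of $-\eps\nabla\Psi$. Write $w=w^++w^-$ according to the spectral subbundles $\cE^\pm$ of $K_z$. For small $\eps$, we have
$$\frac d{dt}\big(\|w^-\|_2^2-\|w^+\|_2^2\big)\ge c'\|w\|_2^2,$$
so the complete orbits in $\cN$ lie in $\{w=0\}$. Moreover, the flow enters the product of two small disc bundles of equal radii in $\cE^+$ and $\cE^-$ through the boundary of the first one, and exits through the boundary of the second one. Restricting this product to an index pair of $\cZ$ gives an index pair for \eqref{Flow}. By the Thom isomorphism, its homology is that of the index of $\cZ$ with shifted degrees, so it is not zero.

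By continuation, $\cN$ contains a complete orbit for $\tau=1$. As this is a gradient flow, $\cN$ contains a critical point $(z,w)$ of $\Phi$. This point satisfies \eqref{Apriori}. By Proposition~\ref{Pr}, it gives a solution $u_k$ to \eqref{Eq}.

This holds for all large $k\in2N\Z$ and for arbitrarily small sets $\cZ$. By a diagonal argument, we may therefore assume that $z\to(\gamma(j/N))_j$ for some $\gamma\in\cC$. Since $\delta\sum_i|e_i|\le\delta\sqrt k\|w\|_2=\smallo(1)$, it follows from \eqref{Coord} that $\max_id(\xi_i,\gamma(i/k))\to0$. Moreover, $\mu_i\asymp\mu\asymp k^{-\frac{n-2}{n-4}}$. All the conclusions now follow from Proposition~\ref{Pr} (i) and (ii), together with elliptic estimates for the convergence in $C^2_{\rm loc}$.
\end{proof}

\section{Proofs of Theorems~\ref{Th2} and~\ref{Th3} and Corollaries~\ref{Cor1} and~\ref{Cor2}}\label{Sec5}

By \eqref{Th1Eq} and the Sobolev inequality, the solutions of Theorem~\ref{Th1} satisfy $\|u_k\|_{H^1(M)}\to\infty$. So it remains to find persistent geodesics. We let $\mathcal O$ be the set of all $h\in C^\infty(M)$ such that $\ker(\Delta_g+h)=\{0\}$ and $|\varphi_h|g$ has a nondegenerate simple closed geodesic in $\{\varphi_h\ne0\}$. This set is open by the implicit function theorem, and Theorem~\ref{Th1} applies to each of its elements.

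We recall that a curve with curvature vector $\mathbf k$ for a metric $\hat g$ is a geodesic of $e^{2\sigma}\hat g$ if and only if $\mathbf k$ is the normal component of $\nabla\sigma$. The perturbations below are of a familiar kind; see Rademacher \cite{Ra} for the removal of self-intersections and Rifford \cite{Ri} for the closing of geodesics by conformal changes.

\begin{proof}[Proof of Theorem~\ref{Th2}]
Let $h\in\mathcal H$. Then $\hat g:=|\varphi_h|g$ is a smooth metric on $M$.

Assume that $M$ is not simply connected. Let $\cC$ be the set of all shortest noncontractible closed curves for $\hat g$, parametrized with constant speed. It is nonempty and compact, and it consists of geodesics. These are simple, because a curve with a double point splits into two shorter loops, one of which is noncontractible. Since $C^0$-close curves are homotopic, $\cC$ satisfies (P2). This proves (i).

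To prove (ii), we show that $h$ is a limit in $C^\infty(M)$ of elements of $\mathcal O$. Replacing $\varphi_h$ by $e^{2\sigma}\varphi_h$ replaces $\hat g$ by $e^{2\sigma}\hat g$. By the Lyusternik--Fet theorem (see \cite{Kl}), $\hat g$ has a nonconstant closed geodesic $\gamma$, which we may take to be prime. Its branches through a multiple point have distinct tangent lines, so there are finitely many multiple points.

Around each of them, choose a small ball which $\gamma$ meets only along diameters. Since $n\ge3$, these diameters can be replaced by arbitrarily close geodesic segments which are pairwise disjoint. We join the new segments to the old ones in a fixed spherical shell, where the branches stay a fixed distance apart. This gives simple closed curves converging to $\gamma$ in $C^\infty$. Their curvature vectors $\mathbf k$ tend to $0$ in $C^\infty$ and are supported in the arcs lying in the shells. Let $y$ be the normal coordinate in tubular neighborhoods of these arcs, of a fixed small radius $r_0$. Set $\sigma:=\chi(|y|/r_0)\langle\mathbf k,y\rangle$. Then $\sigma\to0$ in $C^\infty(M)$, and the new curve is a simple closed geodesic of $e^{2\sigma}\hat g$.

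Next, we add to $\sigma$ a function equal to $\frac t2|y|^2$ near this geodesic, where $y$ is now the normal coordinate for $e^{2\sigma}\hat g$. The curve remains a geodesic, and its normal Jacobi operator is shifted by $t$. It is thus nondegenerate for all small $t\ne0$. Since $\mathcal H$ is open, the resulting potentials belong to $\mathcal O\cap\mathcal H$. This proves (ii).

In both cases, if $h<c_n\Scal_g$, then $s=-1$ and the solutions change sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th3}]
Let $h_0\in C^1(M)$. After a small perturbation, we may replace $h_0$ by a smooth function $h$ such that $0$ is a regular value of $\varphi:=\varphi_h$. Choose $s$ such that $\Omega:=\{s\varphi>0\}$ is nonempty, with $s=-1$ if $\varphi_{h_0}<0$ somewhere. A regular curve in $\Omega$, with curvature vector $\mathbf k$ for $g$, is a geodesic of $|\varphi|g$ if and only if its defect
$$\mathbf d:=2\varphi\,\mathbf k-(\nabla\varphi)^\perp$$
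vanishes. We claim that $\Omega$ contains simple closed curves with $\sup|\mathbf d|$ arbitrarily small.

Consider the Hamiltonian $\frac12(|\pi|_g^2-s\varphi(x))$ at $(x,\pi)\in T^*M$. Its zero level is a compact regular hypersurface of dimension $2n-1$, on which the flow preserves a smooth volume. The points of this level with $\pi=0$ form a set of dimension at most $n-1$. The union of their orbits therefore has measure zero. By the Poincar\'e recurrence theorem, there is a recurrent orbit along which $\pi$ never vanishes. By the Maupertuis principle, its projection $x(t)$ is a reparametrized geodesic of $|\varphi|g$ in $\Omega$.

By recurrence, there are times $T_j\to\infty$ such that $x(T_j+\cdot)\to x$ in $C^\infty$ on a fixed short interval $[-\tau,0]$. In a chart, we interpolate between $x(t)$ and $x(t-T_j)$ for $t\in[T_j-\tau,T_j]$. This gives smooth immersed closed curves in $\Omega$ whose defects tend to $0$ uniformly. Since $n\ge3$, each of them can be approximated in $C^\infty$ by simple closed curves. This proves the claim.

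Fix such a curve, let $y$ be the normal coordinate around it, and set
$$\tilde\varphi:=\varphi+\chi(|y|/r_0)\big(\langle\mathbf d,y\rangle+st|y|^2\big).$$
Then the curve is a geodesic of $|\tilde\varphi|g$. Its index form does not depend on $r_0$, and it is positive definite on normal fields if $t$ is large. With such a $t$ fixed, we have
$$\limsup_{r_0\to0}\|\tilde\varphi-\varphi\|_{C^1(M)}\le C\sup|\mathbf d|,$$
where $C$ depends only on $\chi$. Finally, we add a small constant to the potential $c_n\Scal_g+\tilde\varphi$ so that the operator becomes invertible. The nondegenerate geodesic persists. We have thus approximated $h_0$ in $C^1(M)$ by elements of $\mathcal O$ whose geodesic has the sign $s$. Theorem~\ref{Th1} gives the conclusion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor1}]
Take $h_j\in\mathcal O$ with $h_j\to h_0$ as in Theorem~\ref{Th3}. For each $j$, take a corresponding solution with norm larger than $j$. The case where $\varphi_{h_0}<0$ somewhere is covered by that theorem. If $\Delta_g+h_0$ has a negative eigenvalue, then so does $\Delta_g+h_j$ for large $j$. Testing \eqref{Eq} with a first eigenfunction then shows that every nonzero solution changes sign.
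\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor2}]
Here $|\varphi_h|g$ is a constant multiple of $g$. We apply Theorem~\ref{Th1} to the shifts of $\gamma$, or to the set $\cC$ used in the proof of Theorem~\ref{Th2} (i). Note that \eqref{Th1Eq} is not affected by a shift of $\gamma$.
\end{proof}

\end{document}
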